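# A gap-independent size bound for restricted Boltzmann machines on the $\mathbb Z_2$ Bose-Hubbard chain in the adiabatic hard-core regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many hidden units a shallow restricted Boltzmann machine needs in order to represent the polarized and Néel states of the half-filled $\mathbb Z_2$ Bose-Hubbard chain in the adiabatic hard-core limit. We prove that, on an open chain of $L$ sites, a real machine with at most $\exp[C\ln^6(L/\epsilon)]$ hidden units reaches fidelity $1-\epsilon$, where $C$ is an absolute constant. The bound does not depend on the spectral gap. It covers both Néel patterns, including the one with edge modes, and holds uniformly up to the critical point at which the Néel region closes. These machines reproduce the Born-Oppenheimer transition lines to order $1/L$, as well as the end-to-end correlation that distinguishes the topological insulator from the trivial one.

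**Keywords:** $\mathbb Z_2$ Bose-Hubbard model; restricted Boltzmann machine; neural quantum states; representational power; near-critical chains.

## Introduction

In the $\mathbb Z_2$ Bose-Hubbard model, bosons hop on a chain whose links carry Ising variables, which act as the lattice distortion of a Peierls transition [1]. At half filling, in the adiabatic hard-core limit, the links are either polarized or Néel ordered. The two Néel patterns produce the trivial and the topological dimerization of a Su-Schrieffer-Heeger chain [2,3]. The Néel region is a wedge in the parameter plane, and the insulating gap vanishes at its tip.

Restricted Boltzmann machines (RBMs) were introduced as variational wave functions by Carleo and Troyer [4]. Avalos Valentín, Armenta Rico and Pérez Castillo [5] recently optimized a shallow RBM for this chain. They recovered the three regions of the phase diagram and both Néel patterns, with broadened transition lines and isolated outliers. They left open whether the outliers originate in the numerical procedure or in the ansatz, and they did not evaluate a topological diagnostic.

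On the rigorous side, Jastrow states are known to have compact RBM representations [6,7], which settles the polarized states. RBMs have also been related to sums of threshold or ridge functions [8,9], and polynomial size follows from bounded multiplicative Walshness [10]. These criteria must still be verified for a given state. The closest results for insulators are those of Hastings [11], for non-negative states with zero correlation length, and of Yang *et al.* [12], who construct networks under the assumption that conditional correlations decay exponentially. That construction tabulates conditional probabilities on windows, at a cost exponential in the window length. For dimerization $\delta$ this strategy leads to the size $L^{O(1/\delta)}$, which becomes exponential in $L$ near the tip of the wedge.

In this work we prove a quasi-polynomial bound that is uniform in $\delta$, for the ansatz of Ref. [5] and with no unproved assumption on the states. To our knowledge, no subexponential uniform bound was previously available for this chain. The new step is the treatment of a window whose length is comparable to the correlation length. There we approximate the ratio of the state to the critical Jastrow state in two ways. One approximation is accurate, and the other is rough but depends only on a few linear forms in the occupations. Together they give access to the logarithm of the amplitude, which is what an RBM parametrizes.

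Section 1 defines the model and the target states, and Sec. 2 states the size bound. Section 3 treats short chains, and Sec. 4 joins them into long Néel chains. Section 5 derives the transition lines and the edge correlation. Sections 6 and 7 contain the limitations and conclusions, and two appendices supply the technical estimates.

## 1. The $\mathbb Z_2$ Bose-Hubbard model and the target states

For vanishing transverse field and hard-core bosons, the Hamiltonian of the open chain is

$$
\mathcal H=-\sum_{x=1}^{L-1}\left(t+\alpha\sigma^z_{x,x+1}\right)\left(b_x^\dagger b_{x+1}+\text{H.c.}\right)+\frac{\Delta}{2}\sum_{x=1}^{L-1}\sigma^z_{x,x+1}. \tag{1}
$$

We take $L$ even, $L/2$ bosons and $0\le\alpha<t$. We set $t=1$ and write $\delta=\alpha/t$.

Each link background $\sigma$ is conserved and defines hoppings $J_x=1+\delta\sigma_{x,x+1}>0$. Let $h$ be the one-body matrix with entries $h_{x,x+1}=h_{x+1,x}=-J_x$. By the Jordan-Wigner transformation, the ground state $\psi$ in this background is the Slater determinant of the lowest orbitals of $h$. It is unique, and its amplitudes $\psi(n)$ are positive at the prescribed particle number. We write $p=\psi^2$ for the distribution of $n\in\{0,1\}^L$, and $p_I$ for its marginal on a set $I$ of sites. Neither $\Delta$ nor a staggered selector field changes $\psi$.

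The target states belong to the four backgrounds of the Born-Oppenheimer solution [2]. These are the two polarized ones, the trivial pattern $\uparrow\downarrow\cdots\uparrow$, and the topological pattern $\downarrow\uparrow\cdots\downarrow$. Their bulk energies per site are

$$
e_{\uparrow,\downarrow}=-\frac2\pi(1\pm\delta)\pm\frac\Delta2,\qquad e_{\text{Néel}}=-\frac2\pi\,\mathrm E(1-\delta^2), \tag{2}
$$

where $\mathrm E$ is the complete elliptic integral of the second kind. The Néel energy crosses the polarized ones at

$$
\Delta_c^\pm=\frac4\pi\left[\delta\pm \mathrm E(1-\delta^2)\mp1\right]. \tag{3}
$$

Our reference state is the ground state $\psi_0$ of $N$ bosons on a uniform chain of $\ell$ sites. Put $\theta_x=\pi x/(\ell+1)$ and $z_x=\cos\theta_x$. The orbital $\sin k\theta_x$ equals $\sin\theta_x$ times a polynomial of degree $k-1$ in $z_x$, so $\psi_0$ is a Vandermonde determinant. On $N$-particle configurations, $\psi_0^2$ therefore equals

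$$
V(n)=\text{const}\times\prod_x(\sin\theta_x)^{2n_x}\prod_{x<y}|z_x-z_y|^{2n_xn_y}. \tag{4}
$$

We use Eq. (4) to define $V>0$ on all of $\{0,1\}^\ell$. Its logarithm is a quadratic polynomial.

## 2. Restricted Boltzmann machine ansatz and size bound

The ansatz is

$$
\psi_{\mathcal W}(v)=e^{a\cdot v}\prod_{k=1}^M2\cosh(w_k\cdot v+c_k),\qquad v=(n,\sigma), \tag{5}
$$

with real parameters. It is equivalent to the one-hot form of Ref. [5], whose two bosonic channels are $n_x$ and $1-n_x$. Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line.

**Theorem.** *Let $L$ be even, $0\le\delta<1$ and $0<\epsilon\le1/2$, and let $\sigma$ be any of the four backgrounds. There is an RBM (5) with*

$$
M\le\exp\left[C\ln^6(L/\epsilon)\right] \tag{6}
$$

*whose normalized state has squared overlap at least $1-\epsilon$ with $|\psi\rangle\otimes|\sigma\rangle$. The constant $C$ does not depend on $\delta$.*

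The proof also shows that $M\le(L/\epsilon)^{C/\delta}$ suffices when $\delta>0$. At $\delta=L^{-1/2}$, for example, that estimate gives only $\exp[C\sqrt L\ln(L/\epsilon)]$, whereas Eq. (6) is unchanged.

To count hidden units, call $G(w\cdot n)$ a *ridge function*. Its *size* is the number of values taken by the linear form $w\cdot n$ on binary configurations. The *cost* of a function is the smallest total size of a family of ridge functions that sum to it. We use three elementary rules.

1. A function of several linear forms is a ridge function whose size is at most the product of their sizes, because a generic linear combination of the forms determines all of them. Cost is therefore subadditive and submultiplicative.
2. A function of $r$ occupations is a ridge function of size at most $2^r$. A quadratic polynomial has cost at most $CL^2$.
3. A form on $\ell$ sites with coefficients bounded by $w_*\ge1$ is uniformly within $\gamma\le1$ of a form of size at most $C\ell^2w_*/\gamma$. It suffices to round the coefficients to multiples of $\gamma/\ell$.

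The next lemma is a variant of the constructions in Refs. [8,9].

**Lemma 1.** *If $f$ has cost $S$, then up to an additive constant it is a uniform limit of logarithms of RBM amplitudes with at most $S+L(L-1)/2$ hidden units.*

*Proof.* Consider one ridge function $G(u)$, where $u=w\cdot n$ takes the values $u_1<\dots<u_r$. Let $\tilde G$ equal $G-\ln2$ at the interior values and $G$ at the two extreme ones. The piecewise linear interpolation of $\tilde G(u)+\Gamma u^2$ is an affine function plus $\sum_{k=2}^{r-1}\gamma_k|u-u_k|$. Every $\gamma_k$ tends to $+\infty$ with $\Gamma$.

Replace $\gamma_k|u-u_k|$ by $\ln2\cosh[\gamma_k(u-u_k)]$. As $\Gamma\to\infty$, this adds $\ln2$ at $u=u_k$ and nothing at the other values. Thus at most $r$ hidden units represent $G+\Gamma u^2$ with arbitrarily small error.

The remaining terms $-\Gamma u^2$, summed over all ridge functions, form a quadratic polynomial. Each of its pair couplings takes one hidden unit, since for $s_x=2n_x-1$,

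$$
\ln2\cosh[w(s_x\pm s_y)]=\text{const}\pm\tfrac12\ln(\cosh2w)\,s_xs_y .\qquad\square
$$

The link variables need no hidden units, since large visible biases concentrate them on $\sigma$. For the polarized backgrounds, the quadratic function $\frac12\ln V-\Gamma(\sum_xn_x-L/2)^2$ with large $\Gamma$ proves the theorem with $M\le L(L-1)/2$. This is the known Jastrow construction [6,7].

For the Néel backgrounds, let $\eta\le1/L$ be smaller than a suitable absolute constant, and put $\Lambda=\ln(1/\eta)$. We will construct a positive function $Q$ on $\{0,1\}^L$ such that

$$
\operatorname{cost}(\ln Q)\le e^{C\Lambda^6},\qquad \|p-Q\|_1\le CL\eta. \tag{7}
$$

This implies the theorem. Indeed, the infidelity between $\psi$ and $\sqrt Q$ is at most $\|\psi-\sqrt Q\|_2^2\le\|p-Q\|_1$. We then choose $\eta=c\epsilon/L$ and apply Lemma 1 to $\frac12\ln Q$.

## 3. Chains comparable to the correlation length

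Fix $C_1\ge1$. Constants in this section and in Appendix A may depend on $C_1$, which is given an absolute value in Sec. 4. Consider a chain of $\ell\le1/\eta$ sites with $N$ bosons and arbitrary positive hoppings such that

$$
|N-\ell/2|\le\tfrac12,\qquad |J_x-1|\le\delta,\qquad \delta\ell\le C_1\Lambda. \tag{8}
$$

No gap is assumed.

**Proposition.** *Let $p$ be the ground-state distribution of this chain, and let $I'\subset I$ be intervals, with $I'$ possibly empty. There is a function $F(n_I)$ of cost at most $e^{C\Lambda^6}$ such that*

$$
\sum_{n_{I\setminus I'}}e^{F}\le1\quad\text{for every }n_{I'},\qquad\qquad \|p_I-p_{I'}e^F\|_1\le C\eta. \tag{9}
$$

The first inequality holds for every configuration, including atypical ones. This prevents the final RBM from placing large weight where our approximations fail.

If $\ell<31C_1\Lambda^2$, we simply tabulate. We mix the exact conditional distribution with a fraction $\eta$ of the uniform one and take the logarithm, at cost $2^{|I|}\le e^{C\Lambda^2}$. From now on assume $\ell\ge31C_1\Lambda^2$, so that $\delta\le1/(31\Lambda)$.

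Call two non-negative functions $p$ and $q$ *comparable* if

$$
\sum_n(p-1.1\,q)_++\sum_n(q-1.1\,p)_+\le C\eta. \tag{10}
$$

This property survives marginalization and changes of order $\eta$ in the $1$-norm. The following three lemmas are proved in Appendix A.

**Lemma 2 (accurate approximation).** *There is $B\ge0$ of cost at most $e^{C\Lambda^3}$ with $\|p-VB\|_1\le C\eta$.*

**Lemma 3 (rough approximation).** *There is a single ridge function $A>0$ of size at most $e^{C\Lambda^6}$ such that $q=VA$ is comparable to $p$.*

**Lemma 4 (marginals).** *Let $V_I$ be the product of the factors in Eq. (4) that involve only sites of the interval $I$. There is $W>0$ with $|\ln W-\ln(V/V_I)|\le\eta$ that depends on $n_I$ only through one linear form of size at most $e^{C\Lambda^3}$.*

*Proof of the proposition.* Put $\tilde p=V(B+\eta A)$. Then $\|\tilde p-p\|_1\le C\eta$, and $\tilde p$ is comparable to $q$. Define

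$$
A_I=\sum_{n_{I^c}}WA,\qquad B_I=\sum_{n_{I^c}}WB,\qquad y_I=\frac{B_I}{A_I}+\eta .
$$

Under this summation, a ridge function of $w\cdot n$ becomes a function of two forms: the restriction of $w\cdot n$ to $I$, and the form of Lemma 4. Hence $A_I$ is a ridge function of size at most $e^{C\Lambda^6}$, and $B_I$ has cost at most $e^{C\Lambda^3}$.

Since $A$ and $B$ are non-negative, $V_IA_I$ and $V_IA_Iy_I$ equal $q_I$ and $\tilde p_I$, respectively, up to factors between $e^{-\eta}$ and $e^\eta$. By Eq. (10), the ratio $\tilde p_I/q_I$ lies in $[1/1.3,\,1.3]$ outside a set of $\tilde p$-weight $C\eta$. Outside that set, $|y_I-1|\le1/2$. The same definitions and statements apply to $I'$.

Take $k=\lceil2\Lambda\rceil$ and set

$$
P^+(y)=\sum_{i=1}^{2k-1}\frac{(-1)^{i-1}}{i}(y-1)^i,\qquad P^-(y)=P^+(y)-\frac{(y-1)^{2k}}{\eta}.
$$

The identity $P^+(y)-\ln y=\int_1^y(s-1)^{2k-1}ds/s$ shows that $P^-\le\ln y\le P^+$ for all $y\ge\eta$. For $|y-1|\le1/2$, the two polynomials differ by at most $\eta$. Now define

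$$
F=\ln(V_IA_I)+P^-(y_I)-\ln(V_{I'}A_{I'})-P^+(y_{I'})-2\eta. \tag{11}
$$

Everywhere $e^F\le\tilde p_I/\tilde p_{I'}$, which gives the first inequality in Eq. (9). Outside a set of $\tilde p$-weight $C\eta$ we also have $e^F\ge e^{-6\eta}\tilde p_I/\tilde p_{I'}$. Thus $\|\tilde p_I-\tilde p_{I'}e^F\|_1\le C\eta$. Replacing $\tilde p$ by $p$ adds at most $2\|\tilde p-p\|_1$.

Finally, $P^-(y_I)$ is a linear combination of the functions $A_I^{-i}B_I^i$ with $0\le i\le2k$. Both $A_I^{-i}$ and $\ln A_I$ are ridge functions of the same size as $A_I$, while $B_I^i$ has cost at most $e^{C\Lambda^4}$. The terms for $I'$ obey the same bounds, so $F$ has cost at most $e^{C\Lambda^6}$. $\square$

## 4. Symmetry-broken insulating configurations of arbitrary length

Consider either Néel background with $\delta>0$. Put $b=\lceil C_2\Lambda/\delta\rceil$, where $C_2\ge1$ is the absolute constant of Lemma 5 below, and choose $C_1=20(C_2+1)$. If $L<20b$, the proposition applied to the whole chain, with $I'$ empty, already gives Eq. (7). We therefore assume $L\ge20b$, which implies $\delta\ge1/L\ge\eta$.

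Divide the chain at weak bonds into blocks $X_1,\dots,X_m$, each containing between $2b$ and $4b$ sites. Then $m\ge5$. A *subchain* will mean a union of at most four consecutive blocks, so it never contains both ends.

### Spectrum and edge modes

On the whole chain or on a subchain, the strong bonds alone have eigenvalues $\pm(1+\delta)$, together with one zero for each unpaired end site. The weak bonds form a matrix of norm at most $1-\delta$. By Weyl's inequality, at most one eigenvalue per unpaired site lies in $(-2\delta,2\delta)$. The spectrum is also symmetric about zero. This leaves three cases.

- With no unpaired site, there is no eigenvalue in $(-2\delta,2\delta)$.
- With one unpaired site, there is one zero mode, supported on the sublattice of that site.
- For the whole topological chain, there is a central pair $\pm e_0$, and $e_0>0$ because $\det h\ne0$.

In the last case let $\varrho=(1-\delta)/(1+\delta)\le e^{-2\delta}$. Let $\phi$ be the unit vector on the odd sites with $\phi(2i+1)\propto(-\varrho)^i$. Direct substitution gives $\|h\phi\|\le2e^{-\delta L}$, so $e_0\le2e^{-\delta L}\le\delta/2$. The central eigenspace is spanned by an orbital $\phi_o$ on the odd sites and its mirror image $\phi_e$ on the even sites. The component of $\phi$ outside this space has norm at most $e^{-\delta L}/\delta$. Thus $\phi_o$ is within $C\eta$ of $\phi$, up to sign.

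In all cases the energies $\pm\delta$ are at distance at least $\delta/2$ from the spectrum. Let $K^\pm$ project onto the eigenvalues below $\pm\delta$, and let $\Pi_o$ and $\Pi_e$ be the sublattice projectors. Define

$$
K^{o}=K^-+\Pi_{o}(K^+-K^-),\qquad K^{e}=K^-+\Pi_{e}(K^+-K^-). \tag{12}
$$

These are orthogonal projectors, and we denote their Slater determinants by $\psi_o$ and $\psi_e$. On a subchain, each is a ground state satisfying Eq. (8). On the whole trivial chain, both equal $\psi$. On the whole topological chain, with a suitable choice of signs,

$$
\psi=(\psi_o+\psi_e)/\sqrt2. \tag{13}
$$

A *ramp* is a function $g_x$ that equals $1$ on the left of the chain, decreases in $b$ consecutive steps of $1/b$, and equals $0$ thereafter. The next lemma is proved in Appendix B.

**Lemma 5.** *For a sufficiently large absolute constant $C_2$, the following statements hold for $\psi_o$ and for $\psi_e$.*

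*(a) If an interval $I$ in a subchain is at distance at least $b$ from the cut bonds, the marginals on $I$ of the whole chain and of the subchain differ by at most $C\eta$ in $1$-norm.*

*(b) For every ramp, $Y=\sum_xg_xn_x$ satisfies $\Pr(|Y-\langle Y\rangle|\ge1/4)\le\eta^4$.*

### Joining the blocks

In this subsection $p$ denotes $\psi_o^2$ or $\psi_e^2$. We first show that, given the occupations of $X_i$, the two sides of that block are nearly independent.

Place a ramp inside $X_i$, and let $N_{\rm left}$ be the number of particles to the left of the block. Whenever $|Y-\langle Y\rangle|<1/4$, this number is the integer nearest to $\langle Y\rangle-\sum_{x\in X_i}g_xn_x$. Lemma 5(b) therefore gives

$$
\mathbb E\,\operatorname{Var}(N_{\rm left}\mid n_{X_i})\le L^2\eta^4\le\eta^2. \tag{14}
$$

Conditioning a Slater determinant on occupations leaves a Slater determinant. By the usual mode decomposition [13], its orbitals can be chosen with mutually orthogonal left parts and mutually orthogonal right parts. If $\varpi_j$ is the left weight of orbital $j$, the conditional variance in Eq. (14) is $\mathrm v=\sum_j\varpi_j(1-\varpi_j)$.

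Keeping only the heavier part of each orbital gives a state in which the two sides are independent. Its squared overlap with the conditioned state is $\prod_j\max(\varpi_j,1-\varpi_j)\ge1-2\mathrm v$. The conditional distribution is thus within $2\sqrt{2\mathrm v}$ of a product distribution, and within three times that distance of the product of its own marginals. Writing $p_i$ for the marginal on $X_1\cup\dots\cup X_i$ and averaging with Eq. (14), we obtain

$$
\left\|p_{i+1}-p_i\;p(n_{X_{i+1}}\mid n_{X_i})\right\|_1\le C\eta. \tag{15}
$$

For $0\le i<m$, apply the proposition to the subchain $X_{i-1}\cup\dots\cup X_{i+2}$ with $I=X_i\cup X_{i+1}$ and $I'=X_i$. Blocks whose index is out of range are taken to be empty. Call the resulting function $F_i$. Equations (9) and (15), together with Lemma 5(a), give $\|p_{i+1}-p_ie^{F_i}\|_1\le C\eta$.

Put $Q_i=\exp(F_0+\dots+F_{i-1})$. The first inequality in Eq. (9) implies

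$$
\|p_{i+1}-Q_{i+1}\|_1\le C\eta+\|p_i-Q_i\|_1 .
$$

Hence $Q_m$ satisfies Eq. (7) for $p$. This proves the theorem for the trivial background.

For the topological background, let $Q_o$ and $Q_e$ be the functions obtained from $\psi_o$ and $\psi_e$. Place a ramp in the middle third of the chain. The localization of the edge orbitals gives

$$
\langle Y\rangle_o-\langle Y\rangle_e=\langle\phi_o,g\phi_o\rangle-\langle\phi_e,g\phi_e\rangle\ge\tfrac12 .
$$

Let $\Theta(n)$ be the indicator that $Y$ exceeds the midpoint of these two means. It is a ridge function of size at most $CL^2$. By Lemma 5(b) and Eq. (13), $\psi$ is within $C\eta^2$ in norm of $[\Theta\psi_o+(1-\Theta)\psi_e]/\sqrt2$. Consequently

$$
\ln Q=\Theta\ln Q_o+(1-\Theta)\ln Q_e-\ln2
$$

satisfies Eq. (7). This completes the proof of the theorem. $\square$

If each application of the proposition is replaced by direct tabulation, at cost at most $2^{20b}$, the same argument gives the bound $(L/\epsilon)^{C/\delta}$ mentioned in Sec. 2.

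## 5. Transition lines and edge correlations

Take $\epsilon=1/L$, so that $M\le\exp(C\ln^6L)$. Each target is an eigenstate of $\mathcal H$, so its energy differs from that of the corresponding RBM by at most $2\epsilon\|\mathcal H\|\le C(1+|\Delta|)$.

The target energies per site differ from Eq. (2) by at most $C(1+|\Delta|)/L$, uniformly in $\delta$. To see this, note that the hopping energy is $-\frac12\operatorname{Tr}|h|$. Closing the chain into a ring changes it by $O(1)$ and turns it into a Riemann sum of a uniformly Lipschitz function. The RBM parameters do not depend on $\Delta$, so for large $L$ the energies of the Néel and polarized machines cross at

$$
\Delta=\Delta_c^\pm+O(1/L), \tag{16}
$$

uniformly for $0\le\delta<1$. Their total and staggered magnetizations are within $O(1/L)$ of the ideal values.

The fidelity bound also controls nonlocal observables. Consider $\mathcal C=\langle b_1^\dagger b_L+\text{H.c.}\rangle$, which measures the end-to-end coherence known from dimerized XX chains [14]. In the exact state $\mathcal C=2|K_{1L}|$, where $K$ projects onto the occupied orbitals. This holds because the amplitudes are positive and the Jordan-Wigner string is a fixed sign at fixed particle number.

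For $L\ge20b$, Appendix B gives $|K^-_{1L}|\le C\eta$. In the topological chain, the occupied central orbital adds a term of modulus $\frac12|\phi_o(1)\phi_e(L)|=\frac12(1-\varrho^2)+O(\eta)$. Infidelity $\epsilon$ changes $\mathcal C$ by at most $2\sqrt\epsilon$. Therefore, whenever $\delta L\ge C\ln(L/\epsilon)$, the machines of the theorem satisfy

$$
|\mathcal C_{\rm trivial}|\le3\sqrt\epsilon,\qquad\left|\mathcal C_{\rm topological}-\frac{4\delta}{(1+\delta)^2}\right|\le3\sqrt\epsilon. \tag{17}
$$

For small enough $\epsilon$, the bosonic part of the RBM thus distinguishes the two insulators without reference to the link pattern.

## 6. Scope and limitations of the bound

The theorem concerns representation. The weights are finite, but we do not bound their magnitude or show that variational Monte Carlo finds them. The constant $C$ has not been evaluated, so the result does not decide whether the particular networks of Ref. [5] were large enough.

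A second limitation is the growth rate. Equation (6) is quasi-polynomial, and we do not claim that the exponent $6$ is optimal. Whether a polynomial bound can hold uniformly in $\delta$ remains open.

A third limitation concerns the physical regime. We take the four competing backgrounds from Ref. [2] and do not examine link defects in long finite chains. Arbitrary backgrounds are covered only under the short-chain condition (8). The proof uses free fermions and does not treat a nonzero transverse field or finite repulsion.

## 7. Conclusions

A shallow real RBM of quasi-polynomial size approximates the polarized and Néel states of the adiabatic hard-core $\mathbb Z_2$ Bose-Hubbard chain to any inverse-polynomial infidelity. One size bound applies deep in the insulator, at the critical point, and throughout the crossover between them. The qualitative agreement reported in Ref. [5] is thereby extended to controlled statements about the full wave function, the transition lines and the edge coherence.

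## Appendix A. Estimates for short chains

### A.1 Energy estimate

Let $h_0$ be the one-body matrix of the uniform chain, with levels $\varepsilon_k=-2\cos[\pi k/(\ell+1)]$. Let $K_0$ project onto its lowest $N$ orbitals, and let $H_0$ and $E_0$ be the many-body Hamiltonian and its ground energy. For $k\le N<k'$, the ratio $(k+k')/[2(\ell+1)]$ lies in $[1/4,3/4]$, so

$$
\varepsilon_{k'}-\varepsilon_k=4\sin\frac{\pi(k'+k)}{2(\ell+1)}\,\sin\frac{\pi(k'-k)}{2(\ell+1)}\ge\frac{k'-k}{\ell}. \tag{A1}
$$

Label the eigenstates $\psi_\lambda$ of $H_0$ by partitions $\lambda$, the occupied orbitals being $\lambda_i+N+1-i$. By Eq. (A1), the excitation energy is at least $|\lambda|/\ell$. A state with $j$ particle-hole pairs has $|\lambda|\ge j^2$. For $\mu=(\varepsilon_N+\varepsilon_{N+1})/2$, Eq. (A1) also gives $\sum_k|\varepsilon_k-\mu|^{-1}\le C\ell\Lambda$.

Now let $K$ and $E$ be the $N$-particle ground projector and energy of $h_0+v$, and put $T=K-K_0$. We use a standard identity for differences of projectors (see, for example, Ref. [15]). Since $\operatorname{Tr}T=0$, and the two diagonal blocks of $T^2$ with respect to $K_0$ equal those of $T$ up to sign,

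$$
\mathcal E:=\operatorname{Tr}h_0T=\operatorname{Tr}|h_0-\mu|T^2 .
$$

The Cauchy-Schwarz inequality gives $|\operatorname{Tr}vT|\le C\|v\|\sqrt{\ell\Lambda\mathcal E}$. The variational principle gives $\mathcal E+\operatorname{Tr}vT\le0$. Hence

$$
\mathcal E\le C\|v\|^2\ell\Lambda,\qquad|E-E_0-\operatorname{Tr}vK_0|\le C\|v\|^2\ell\Lambda. \tag{A2}
$$

### A.2 Proof of Lemma 2

Let $\hat\jmath$ count the particle-hole pairs relative to $\psi_0$. Using $\|v\|\le2\delta$ and Eq. (8), in the state $\psi$ we have

$$
\langle\hat\jmath\rangle^2\le\langle\hat\jmath^2\rangle\le\ell\mathcal E\le C\Lambda^3,\qquad
\langle2^{\hat\jmath}\rangle=\det[1+K(1-K_0)K]\le e^{\langle\hat\jmath\rangle}.
$$

Discarding the components with more than $j=\lceil C\Lambda^2\rceil$ pairs therefore changes $\psi$ by at most $\eta$ in norm.

Expand the remaining orbital creation and annihilation operators in site operators. This gives a sum $\sum_ia_iO_i\psi_0$ of at most $(j+1)\ell^{4j}\le e^{C\Lambda^3}$ terms with real $|a_i|\le1$. Each $O_i$ is a number-conserving product of at most $2j$ fermionic site operators, so $\|O_i\psi_0\|\le1$.

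The amplitude $(O_i\psi_0)(n)$ vanishes unless $n$ has $N$ particles and a prescribed pattern on the sites of $O_i$. Otherwise it equals $\pm\psi_0(n')$, where $n'-n$ is a fixed vector supported on those sites. The sign is the parity of a linear form with coefficients $0$ and $1$, up to a constant.

Because $\ln V$ is quadratic, $\psi_0(n')/\psi_0(n)$ is the exponential of an affine function of $n$. Its coefficients are $O(j\Lambda)$, since $c/\ell^2\le|z_x-z_y|\le2$. Round this function to accuracy $\gamma=\eta/\sum_i|a_i|$, or to accuracy $\eta$ if that is smaller. By rules 1–3, $(O_i\psi_0)/\sqrt V$ becomes a ridge function of size at most $e^{C\Lambda^3}$, with pointwise relative error at most $2\gamma$.

Summing over $i$ yields a real function $\tilde R$ of cost at most $e^{C\Lambda^3}$ with $\|\psi-\sqrt V\tilde R\|_2\le3\eta$. Take $B=\tilde R^2$. $\square$

### A.3 Proof of Lemma 3

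We first show that a short evolution in imaginary time changes the typical amplitudes of $\psi$ by only a bounded factor.

Let $H_r$ have hoppings $J_x^r$ and ground energy $E_r$, so that $\psi$ is the ground state of $H_1$. Put $\omega=\Lambda^3/\ell$. For $|r|\delta\le1$ we have $J_x^r=1+r\ln J_x+O(r^2\delta^2)$. Equations (8) and (A2) then give

$$
E_r=E_0+rE'+O(r^2\omega), \tag{A3}
$$

with $E'$ independent of $r$.

Define $\zeta=e^{-\tau(H_0-E_0)}\psi$, and let $u=\zeta/\psi$ on the $N$-particle configurations. The power series of $(e^{-\tau H_r}\psi)(n)$ is a positive combination of exponentials of $r$. Therefore

$$
G(r)=\ln\frac{(e^{-\tau H_r}\psi)(n)}{\psi(n)}
$$

is convex, with $G(1)=-\tau E_1$ and $G(0)=\ln u-\tau E_0$.

For $|s|\ge1$, convexity gives $G(1-s)\ge(1-s)G(1)+sG(0)$. Exponentiate this inequality, average with $p$, and use $\langle\psi|e^{-\tau H_r}|\psi\rangle\le e^{-\tau E_r}$. For $1\le|s|\le30\Lambda$ we obtain

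$$
\sum_np\,u^s\le e^{\tau[(1-s)E_1+sE_0-E_{1-s}]}\le e^{C\tau s^2\omega}, \tag{A4}
$$

because the constant and linear terms of Eq. (A3) cancel.

Take $s=30\Lambda$ and $\tau=c\ell/\Lambda^4$, with $c$ so small that $\sum_np\,u^{\pm s}\le e^{s/100}$. With $\kappa=1.1$,

$$
(p-\kappa\zeta^2)_+\le p\,(\kappa u^2)^{-s/2},\qquad(\zeta^2-\kappa p)_+\le\kappa p\,(u^2/\kappa)^{s/2}.
$$

Since $\kappa^{-s/2}e^{s/100}\le e^{-s/30}=\eta$, the functions $p$ and $\zeta^2$ are comparable.

It remains to approximate $\zeta/\psi_0$ by one ridge function. Put $D=\lceil\ell\Lambda/\tau\rceil\le C\Lambda^5$. The components of $\zeta$ with $|\lambda|>D$ have total norm at most $e^{-\tau D/\ell}\le\eta$.

By Weyl's character formula, $\psi_\lambda/\psi_0$ is the symplectic character $\chi_\lambda$ evaluated at the variables $e^{\pm i\theta_x}$ of the occupied sites. Define linear forms $\pi_r$ and polynomials $\Xi_d$ by

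$$
\pi_r=2\sum_xn_x\cos r\theta_x,\qquad\sum_{d\ge0}\Xi_dZ^d=\exp\Big(\sum_{r\ge1}\frac{\pi_rZ^r}{r}\Big),
$$

with $\Xi_d=0$ for $d<0$. Let $k=\min(D,N)$ and $l_i=\lambda_i-i$. The symplectic Jacobi-Trudi formula [16, Proposition 24.22] states that $\chi_\lambda$ is the determinant of the $k\times k$ matrix whose $i$th row is

$$
\big(\Xi_{l_i+1},\ \ \Xi_{l_i+2}+\Xi_{l_i},\ \dots,\ \ \Xi_{l_i+k}+\Xi_{l_i-k+2}\big). \tag{A5}
$$

Zero parts of $\lambda$ contribute only a unitriangular block. For $|\lambda|\le D$, this determinant is a polynomial in $\pi_1,\dots,\pi_{2D}$.

Let $\mathcal V$ be the span of these polynomials for the eigenstates with $|\lambda|\le D$. They are orthonormal with respect to the weight $\psi_0^2$. The truncated $\zeta$ equals $\psi_0\Phi(\pi)$ for some $\Phi\in\mathcal V$ with $\|\Phi\|\le1$.

Since $\partial\Xi_d/\partial\pi_r=\Xi_{d-r}/r$, differentiating a row of (A5) replaces $l_i$ by $l_i-r$ and divides by $r$. The resulting determinant vanishes if $l_i-r<-k$ or if two rows coincide. Otherwise, reordering the rows turns it into $\pm\chi_{\lambda'}$, with $|\lambda'|=|\lambda|-r$ and $\lambda'_1\le\lambda_1$.

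Thus $\partial/\partial\pi_r$ maps $\mathcal V$ into itself. Its matrix has at most $k$ nonzero entries in each row and each column, all of modulus at most $1$. Its norm is therefore at most $D$.

Round each $\pi_r$ to a form $\tilde\pi_r$ with accuracy $\gamma=\eta/(4D^2)$. Each rounded form has size at most $e^{C\Lambda}$. Taylor's formula in the $2D$ variables gives

$$
\big\|\psi_0[\Phi(\tilde\pi)-\Phi(\pi)]\big\|_2\le e^{2D^2\gamma}-1\le\eta .
$$

Finally, set

$$
A=\Phi(\tilde\pi)^2\,\mathbf 1\Big[\sum_xn_x=N\Big]+\frac{\eta}{\sum_nV(n)} .
$$

This is a positive ridge function of size at most $e^{CD\Lambda}\le e^{C\Lambda^6}$. It satisfies $\|VA-\zeta^2\|_1\le C\eta$, so $VA$ is comparable to $p$. $\square$

### A.4 Proof of Lemma 4

We use a one-dimensional multipole expansion [17]. The part of $\ln(V/V_I)$ that depends on $n_I$ is

$$
2\sum_{y\notin I}n_y\sum_{x\in I}n_x\ln|z_x-z_y| .
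$$

Let $z_\pm$ be the coordinates of the two sites adjacent to $I$, allowing the fictitious sites $0$ and $\ell+1$. The points $z_x$ with $x\in I$ lie between them, at distance at least $c/\ell^2$ from both. No $z_y$ with $y\notin I$ lies strictly between them.

Cover the points $z_x$ by $O(\Lambda)$ disjoint intervals, graded geometrically toward $z_\pm$, each no longer than its distance from $z_\pm$. On an interval with center $\bar z$ and half-length $\rho$,

$$
\ln|z_x-z_y|=\ln|\bar z-z_y|-\sum_{i\ge1}\frac1i\Big(\frac{\rho}{z_y-\bar z}\Big)^i\Big(\frac{z_x-\bar z}{\rho}\Big)^i,\qquad\frac{\rho}{|z_y-\bar z|}\le\frac13 .
$$

Truncation at order $C\Lambda$ makes the total error at most $\eta/2$. The result depends on $n_I$ only through $O(\Lambda^2)$ moments $\sum_xn_x[(z_x-\bar z)/\rho]^i$, each summed over one interval. Keep the zeroth moments exactly and round the others to accuracy $\eta/(C\ell\Lambda)$. This adds an error of at most $\eta/2$. Each moment now has size at most $e^{C\Lambda}$, and rule 1 completes the proof. $\square$

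## Appendix B. Estimates for long chains

We prove Lemma 5 by the Combes-Thomas method [18], keeping track of the dependence on $\delta$. For $z=\pm\delta+i\nu$, put $R=(h-z)^{-1}$ and $a=\delta+|\nu|$. Then $\|R\|\le\min(2/\delta,\,C/a)$, and

$$
K^\pm=\frac12-\frac1{2\pi}\,\mathrm{p.v.}\!\int R(\pm\delta+i\nu)\,d\nu. \tag{B1}
$$

Let $f$ be a real function with $|f_{x+1}-f_x|\le\delta/20$, and put $h_f=e^fhe^{-f}$. Then $\|h_f-h\|\le\delta/4$, so

$$
R_f:=e^fRe^{-f}=R\,[1+(h_f-h)R]^{-1}, \tag{B2}
$$

where the last factor has norm at most $2$. It follows that $|R_{xy}|\le Ca^{-1}e^{-\delta|x-y|/20}$. Also $\|R_f-R\|\le C\delta/a^2$, whose integral over $\nu$ is bounded. Hence $|K^\pm_{xy}|\le Ce^{-\delta|x-y|/20}$, as used in Sec. 5. These estimates hold on subchains as well.

*Part (a).* For $x,y\in I$, the resolvent identity expresses the difference between the two resolvents as a sum over at most two cut bonds. That difference is at most $Ca^{-2}e^{-\delta b/10}$. By Eqs. (B1) and (12), the entries of the two projectors on $I$ differ by at most $C\delta^{-1}e^{-\delta b/10}$. This is at most $\eta^3$ for large $C_2$, so the restrictions to $I$ differ by at most $\eta$ in trace norm.

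Theorem 1 of Ref. [19] bounds the trace norm of the difference of two fermionic Gaussian states by half the trace norm of the difference of their Majorana correlation matrices. For number-conserving states with one-body matrices $K$ and $K'$, this bound equals $2\|K-K'\|_1$. Applying it to the reduced states on $I$ proves (a).

*Part (b).* Let $K$ be $K^o$ or $K^e$, let $|s|\le\delta b/20$, and put $f=sg$. Multiplying the Slater determinant by $e^{sY}$ gives the Slater determinant on the range of $P_s=e^fKe^{-f}$. Let $K_s$ be the orthogonal projector onto this range. Since $P_sK_s=K_s$ and $(1-K_s)P_s=0$,

$$
\frac14\frac{d^2}{ds^2}\ln\langle e^{2sY}\rangle=\|(1-K_s)gK_s\|_{\rm HS}^2\le\|[g,P_s]\|_{\rm HS}^2, \tag{B3}
$$

where HS denotes the Hilbert-Schmidt norm.

The commutator $[g,h_f]$ has norm at most $C/b$ and is supported on the set $\mathsf S$ of the $b+1$ sites of the ramp. From $[g,R_f]=-R_f[g,h_f]R_f$ and Eq. (B2),

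$$
\|[g,R_f]\|_{\rm HS}\le\frac{C}{ab}\,\|\mathbf 1_{\mathsf S}R\|_{\rm HS}. \tag{B4}
$$

Let $h_0$ be the uniform hopping matrix on $L$ sites. Every vector $\xi$ satisfies

$$
a\|\xi\|\le C\|(h-z)\xi\|,\qquad\|h_0\xi\|\le\|(h-z)\xi\|+3a\|\xi\| .
$$

Therefore $RR^\dagger\le C(h_0^2+a^2)^{-1}$. The eigenfunctions of $h_0$ have squared modulus at most $2/(L+1)$, and its levels obey $|\varepsilon_k|\ge c|k-(L+1)/2|/L$. Since $a\ge1/L$,

$$
(RR^\dagger)_{xx}\le\frac CL\sum_k\frac1{\varepsilon_k^2+a^2}\le\frac Ca .
$$

The right side of Eq. (B4) is thus at most $Cb^{-1/2}a^{-3/2}$. Integrating over $\nu$ and using Eq. (12), we find $\|[g,P_s]\|_{\rm HS}^2\le C/(\delta b)$.

Integrating Eq. (B3) twice now gives $\ln\langle e^{2s(Y-\langle Y\rangle)}\rangle\le Cs^2/(\delta b)$. The choices $s=\pm c\delta b$, with $c$ small, yield

$$
\Pr\left(|Y-\langle Y\rangle|\ge\tfrac14\right)\le2e^{-c'\delta b}
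$$

for an absolute constant $c'>0$. This is at most $\eta^4$ for large $C_2$. No constant in this appendix depends on $C_1$. $\square$
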